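# A short classification proof for the conformally invariant Choquard equation of order $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluck and Marasinghe classified the finite-volume solutions of subquadratic growth of the exponential Choquard equation of order $n$ on $\mathbb R^n$. They assume a lower bound on the energy and apply the method of moving spheres three times. We give a short, self-contained proof that uses one integral identity and one reflection, and needs no lower bound on the energy. We also reprove their asymptotic theorem.

## 1. Introduction

Let $n\ge1$, $0<\mu<n$, $\varrho=n-\mu/2$, $\sigma=|\mathbb S^n|$ and $I_\mu[f]=|\cdot|^{-\mu}*f$. We consider

$$
(-\Delta)^{n/2}u=(n-1)!\,I_\mu[e^{\varrho u}]\,e^{\varrho u}\quad\text{in }\mathbb R^n,\qquad e^u\in L^n(\mathbb R^n).\tag{1}
$$

As in [GM], a *solution* satisfies $\int|u|(1+|x|^{2n})^{-1}dx<\infty$ and solves (1) when tested against Schwartz functions. The Hardy–Littlewood–Sobolev (HLS) inequality says that $I_\mu:L^{n/\varrho}\to L^{2n/\mu}$ is bounded. We write $\mathcal H(n,\mu)$ for its norm. The two exponents are conjugate, so the energy

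$$
V=\int_{\mathbb R^n}I_\mu[e^{\varrho u}]\,e^{\varrho u}
$$

is finite. Set

$$
U_{\bar x,d}(x)=\log\frac{2d}{d^2+|x-\bar x|^2},\qquad \kappa=\mathcal H(n,\mu)\,\sigma^{1-\mu/n}.
$$

**Theorem.** *Every solution $u$ of (1) has a $C^1$ representative, with the following properties.*

*(a) There is a polynomial $p$, bounded above and of degree at most $n-1$, such that*

$$
u(x)=p(x)-\frac{2V}{\sigma}\log|x|+o(\log|x|)\qquad(|x|\to\infty).
$$

*(b) If $u(x)=o(|x|^2)$ as $|x|\to\infty$, or if $n\le2$, then $V=\sigma$, and for some $\bar x\in\mathbb R^n$ and $d>0$,*

$$
u=U_{\bar x,d}-\frac{\log\kappa}{2n-\mu},\qquad
I_\mu[e^{\varrho u}]=\kappa^{\frac n{2n-\mu}}e^{\mu u/2}=\kappa^{\frac12}e^{\mu U_{\bar x,d}/2}.
$$

### Previous results

Gluck and Marasinghe [GM] proved (a). Their main theorem is (b) for $u=o(|x|^2)$ under the additional hypothesis

$$
V/\sigma>(n-\mu)/(2n-\mu),\tag{2}
$$

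and they leave open whether (2) is needed. They use (2) to obtain pointwise decay of $I_\mu[e^{\varrho u}]$. They then apply moving spheres to exclude $V<\sigma$, again to exclude $V>\sigma$, and a third time to identify $u$. These arguments end with the calculus lemmas of Y. Y. Li [Li].

Gluck [G] had settled the case $n=2$. Huang and Niu [HN] classified classical subquadratic solutions for $n\ge2$, assuming $e^{\varrho u}\in L^1$ and $V<\infty$ in place of $e^u\in L^n$. They use decay and gradient estimates, a Pohozaev identity, and moving spheres. For $n=4$, Chen and Deng [CD] recently classified the finite-volume solutions that are logarithmic potentials, without (2), by reducing to the theorem of [HN].

### What is new

Part (b) removes (2) in every dimension. The proof is shorter for two reasons.

1. **The energy is computed without decay estimates** (Section 3). After symmetrization, the Pohozaev identity has a bounded kernel, so $V<\infty$ suffices to remove the cutoff. This replaces the decay analysis and the first two moving-sphere arguments of [GM].

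2. **A single reflection determines the solution** (Section 4). We choose it by maximizing one two-point function. There is no starting step, no continuation step and no calculus lemma.

Several ingredients are borrowed ideas, which we prove in the form needed. Lemma 1 is the Jensen argument of Brezis and Merle [BM]. The decomposition into a potential and a polynomial follows [Lin, M, JMMX, H]. The Pohozaev identity for logarithmic potentials goes back to Xu [X], and its bounded kernel is modelled on the weak vorticity formulation of the Euler equations [S]. The comparison of reflected kernels is that of [CLO, Li]. Maximizing a two-point function is a standard device in geometry [B], but I have not seen it used to select the reflection as we do here.

Besides HLS and textbook Fourier analysis, we quote two classical facts.

- If a real polynomial $p$ is unbounded above, then $r^{-s}\max_{|x|=r}p\to\infty$ as $r\to\infty$, for some $s>0$ [Go, Theorem 3.1]. This is used only for the words "bounded above" in (a).
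- The norm $\mathcal H(n,\mu)$ is attained at $(1+|x|^2)^{-\varrho}$ [Lb]. This is used only to express the final constant through $\mathcal H$.

## 2. The integral equation and part (a)

Put

$$
f=e^{\varrho u},\qquad F=\sigma^{-1}f\,I_\mu[f],\qquad m=\int F=V/\sigma>0.
$$

Let $J(x)=2/(1+|x|^2)$. The inverse stereographic projection $\Pi(x)=(2x,|x|^2-1)/(1+|x|^2)$ has Jacobian $J^n$ and satisfies

$$
|\Pi(x)-\Pi(y)|^2=J(x)J(y)|x-y|^2.\tag{3}
$$

Define $Q\in L^1(\mathbb S^n)$ by $Q\circ\Pi=F/J^n$, and set

$$
G(x,y)=\log\frac{(1+|x|^2)(1+|y|^2)}{|x-y|^2}=\log\frac4{|\Pi(x)-\Pi(y)|^2}\ge0,
$$

$$
h(x)=\int_{\mathbb R^n}G(x,y)F(y)\,dy=\int_{\mathbb S^n}\log\frac4{|\Pi(x)-\omega|^2}\,Q(\omega)\,d\omega.
$$

These definitions and the next lemma require only $e^u\in L^n$.

**Lemma 1.** *$\int e^{qh}J^n\,dx<\infty$ for every $q>0$.*

*Proof.* Write $Q=Q_1+Q_2$ with $Q_i\ge0$, $Q_1$ bounded, and $0<\delta:=\int Q_2<n/(2q)$. The contribution of $Q_1$ to $h$ is bounded. By Jensen's inequality,

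$$
e^{qh(x)}\le C\int_{\mathbb S^n}|\Pi(x)-\omega|^{-2q\delta}\,\frac{Q_2(\omega)}{\delta}\,d\omega.
$$

Since $2q\delta<n$, the right side is integrable as a function of $\Pi(x)\in\mathbb S^n$. ∎

**Lemma 2.** *If $u$ solves (1), there is a polynomial $p$ of degree at most $n-1$ such that, almost everywhere,*

$$
u(x)=p(x)+\int\log\frac{2(1+|y|^2)}{|x-y|^2}F(y)\,dy=p(x)+m\log J(x)+h(x).\tag{4}
$$

*Proof.* Let $v=m\log J+h$. By Lemma 1 and the definition of a solution, $\int|u-v|J^n<\infty$. Take $\psi$ with $\hat\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Then $\int\psi=0$, and $\psi=(-\Delta)^{n/2}\varphi$ for a Schwartz function $\varphi$. The fundamental solution identity $(-\Delta)^{n/2}\log|x|^{-2}=(n-1)!\,\sigma\delta_0$ gives

$$
\int v\psi=(n-1)!\,\sigma\int F\varphi=\int u\psi.
$$

Fubini's theorem applies here because $G\ge0$ and $\int h|\psi|<\infty$. Thus the Fourier transform of $p=u-v$ is supported at the origin, so $p$ is a polynomial. Finally, $\int|p|J^n<\infty$ forces $\deg p\le n-1$. ∎

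**Lemma 3.** *If $e^u\in L^n$ and (4) holds with a polynomial $p$, then $u$, $I_\mu[f]$ and $F$ are $C^1$, and (4) holds everywhere.*

*Proof.* By Lemma 1, $f\in L^q_{\rm loc}$ for all finite $q$. Since $I_\mu[f]\in L^{2n/\mu}$ and $2n/\mu>2$, we get $F\in L^2_{\rm loc}$.

Let $\chi\in C_c^\infty$ equal $1$ near a given closed ball. On that ball, $u$ and $I_\mu[f]$ differ by smooth functions from

$$
-2\log|\cdot|*(\chi F)\qquad\text{and}\qquad|\cdot|^{-\mu}*(\chi f).
$$

Convolution with $\log|\cdot|$ maps compactly supported $L^2$ functions into $C^0\cap H^1_{\rm loc}$. Indeed, the kernel is in $L^2_{\rm loc}$, and its gradient is locally integrable if $n\ge2$ and is a multiple of the Hilbert kernel if $n=1$.

Hence $u$ lies in $C^0\cap H^1_{\rm loc}$, and so do $f$, $I_\mu[f]$ and $F$. Putting a derivative on $\chi F$ now gives $u\in C^1$, and then $f,I_\mu[f],F\in C^1$. ∎

**Proof of (a).** Let $|x|$ be large. On $B(x,|x|^{-n})$ we have $|\nabla p|\le C|x|^n$, and so $p\ge p(x)-C$ there. Since $h\ge0$, (4) gives

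$$
\int e^{nu}\ge c\,e^{np(x)}|x|^{-2mn-n^2}.
$$

Therefore

$$
p(x)\le C\log|x|.\tag{5}
$$

By the quoted result of [Go], $p$ is bounded above.

It remains to show that $h(x)=o(\log|x|)$. By (4) and (5), $f(y)\le C(1+|y|)^Ce^{\varrho h(y)}$. Hölder's inequality and Lemma 1 then give $\|F\|_{L^2(B(x,1))}\le C|x|^k$ for some $k\ge1$. Let $B_x=B(x,|x|^{-4k})$. Since $\|G(x,\cdot)\|_{L^2(B_x)}\le C|x|^{-2kn}\log|x|$, the Cauchy–Schwarz inequality yields

$$
\int_{B_x}G(x,y)F(y)\,dy\to0.
$$

For $y\notin B_x$, the inequality $1+|y|^2\le2(1+|x|^2)+2|x-y|^2$ gives $0\le G(x,y)\le C\log|x|$. For each fixed $y$, we have $G(x,y)/\log|x|\to0$. By dominated convergence, the integral over $\mathbb R^n\setminus B_x$ is $o(\log|x|)$. ∎

Under either hypothesis of (b), the expansion in (a) and the degree bound show that $p$ is affine. By (5), it is then constant. **From now on, $p$ is constant.**

## 3. The energy

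**Lemma 4.** *We have $m=1$, that is, $V=\sigma$.*

*Proof.* For $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ put

$$
D(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},\qquad\text{so that}\quad|D|\le\operatorname{Lip}X.
$$

We claim that

$$
-\int F\,X\cdot\nabla u=\int u\operatorname{div}(FX)=\iint D(x,y)F(x)F(y)\,dx\,dy,\tag{6}
$$

$$
\int I_\mu[f]\operatorname{div}(fX)=\frac\mu2\iint D(x,y)\frac{f(x)f(y)}{|x-y|^\mu}\,dx\,dy.\tag{7}
$$

The first equality in (6) is integration by parts. For the other two, define $u_\varepsilon$ and $I_\varepsilon$ by replacing $|x-y|^2$ with $r_\varepsilon^2=|x-y|^2+\varepsilon$ in the kernels of (4) and $I_\mu[f]$. Integrate by parts and symmetrize in $x$ and $y$:

$$
\begin{aligned}
\int u_\varepsilon\operatorname{div}(FX)&=2\iint\frac{X(x)\cdot(x-y)}{r_\varepsilon^2}F(x)F(y)=\iint D\,\frac{|x-y|^2}{r_\varepsilon^2}F(x)F(y),\\
\int I_\varepsilon\operatorname{div}(fX)&=\mu\iint\frac{X(x)\cdot(x-y)}{r_\varepsilon^{\mu+2}}f(x)f(y)=\frac\mu2\iint D\,\frac{|x-y|^2}{r_\varepsilon^{\mu+2}}f(x)f(y).
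\end{aligned}
$$

As $\varepsilon\downarrow0$, the continuous functions $u_\varepsilon$ and $I_\varepsilon$ increase to $u$ and $I_\mu[f]$. Since $D$ is bounded and $V<\infty$, dominated convergence proves the claim.

The left side of (7) equals $\sigma\int F(\operatorname{div}X+\varrho X\cdot\nabla u)$. Using (6), we obtain

$$
\int F\operatorname{div}X=\iint D(x,y)\Big[\varrho F(x)F(y)+\frac\mu{2\sigma}\frac{f(x)f(y)}{|x-y|^\mu}\Big]dx\,dy.
$$

Take $X(x)=x\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $R\to\infty$. Then $\operatorname{div}X\to n$ and $D\to1$, pointwise and boundedly. Hence

$$
nm=\varrho m^2+\tfrac\mu2m.
$$

Since $n-\mu/2=\varrho$ and $m>0$, this says $m=1$. ∎

## 4. One reflection

### The equation on the sphere

Define $W$ on $\mathbb S^n$ by $W\circ\Pi=e^u/J$. By (3),

$$
I_\mu[f](x)=J(x)^{\mu/2}\int_{\mathbb S^n}\frac{W(\omega)^\varrho}{|\Pi(x)-\omega|^\mu}\,d\omega.\tag{8}
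$$

Thus the conditions $e^u\in L^n$, $m=1$ and (4) are together equivalent to $W\in L^n(\mathbb S^n)$ and

$$
\begin{gathered}
Q=AW^\varrho,\qquad A(\omega)=\frac1\sigma\int\frac{W(\omega')^\varrho}{|\omega-\omega'|^\mu}\,d\omega',\qquad\int Q=1,\\
\log W(\omega)=p+\int\log\frac4{|\omega-\omega'|^2}\,Q(\omega')\,d\omega'.
\end{gathered}\tag{9}
$$

This system is invariant under rotations, so Lemma 3 applies with any point as the pole of the projection. Hence $W$ is positive and $C^1$ on the whole sphere, and (9) holds everywhere.

**Proposition 5.** *If a positive $W\in C^1(\mathbb S^n)$ satisfies (9), then $1/W$ is the restriction of an affine function on $\mathbb R^{n+1}$.*

### Notation

We use the classical light-cone model, in which inversions are linear maps. On $\mathbb R\times\mathbb R^{n+1}$ put

$$
\langle\xi,\eta\rangle=2(\xi_0\eta_0-\xi'\cdot\eta'),\qquad\mathcal C=\{t(1,\omega):t>0,\ \omega\in\mathbb S^n\}.
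$$

Then $\langle(1,\omega),(1,\omega')\rangle=|\omega-\omega'|^2$. Identify $\omega$ with $(1,\omega)$, and extend $W$, $A$, $Q$ to $\mathcal C$ as homogeneous functions of degrees $-1$, $-\mu/2$, $-n$. For $g$ homogeneous of degree $-n$, write $\oint g(\eta)=\int_{\mathbb S^n}g(1,\omega)\,d\omega$. Then $Q=AW^\varrho$ on $\mathcal C$, and for all $\xi,\zeta\in\mathcal C$,

$$
A(\xi)=\frac1\sigma\oint\langle\xi,\eta\rangle^{-\mu/2}W(\eta)^\varrho,\qquad
\log\frac{W(\xi)}{W(\zeta)}=\oint\log\frac{\langle\zeta,\eta\rangle}{\langle\xi,\eta\rangle}\,Q(\eta).\tag{10}
$$

Both identities follow from (9) on the sphere and are preserved when $\xi$ or $\zeta$ is rescaled. For the second identity this uses $\oint Q=1$.

A vector $a$ with $\langle a,a\rangle=-2$ defines the reflection $\xi^*=\xi+\langle a,\xi\rangle a$. This linear involution preserves $\langle\cdot,\cdot\rangle$, changes the sign of $\langle a,\cdot\rangle$, and satisfies

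$$
\langle\xi^*,\eta\rangle=\langle\xi,\eta^*\rangle=\langle\xi,\eta\rangle+\langle a,\xi\rangle\langle a,\eta\rangle.\tag{11}
$$

It preserves $\mathcal C$. Indeed, for $\xi\in\mathcal C$ the null vector $\xi^*$ lies in $\pm\mathcal C$, and either $\xi^*=\xi$ or $\langle\xi^*,\xi\rangle=\langle a,\xi\rangle^2>0$.

It also preserves $\oint$. Writing $(1,\omega)^*=\lambda(\omega)(1,\phi(\omega))$, we have

$$
|\omega-\omega'|^2=\lambda(\omega)\lambda(\omega')|\phi(\omega)-\phi(\omega')|^2.
$$

So the involution $\phi$ has Jacobian $\lambda^{-n}$, which gives $\oint g(\eta^*)=\oint g(\eta)$. Consequently, if $\oint_+$ denotes the integral restricted to $\mathcal C_+=\{\eta\in\mathcal C:\langle a,\eta\rangle>0\}$, then

$$
\oint g(\eta)=\oint_+\big(g(\eta)+g(\eta^*)\big).\tag{12}
$$

### Proof of Proposition 5

Consider the compact $C^1$ manifold $M$ and the vector $b$ given by

$$
M=\{\xi\in\mathcal C:W(\xi)=1\}=\{W(\omega)(1,\omega):\omega\in\mathbb S^n\},\qquad b=\oint\eta\,W(\eta)^{n+1}.
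$$

Note that $\langle b,\cdot\rangle>0$ on $\mathcal C$. It suffices to show that $\langle b,\cdot\rangle$ is constant on $M$, because then $1/W(\omega)$ is a multiple of $\langle b,(1,\omega)\rangle$.

For distinct points $\zeta=W(\omega')(1,\omega')$ and $\xi=W(\omega)(1,\omega)$ of $M$, form the *normalized chord*

$$
\frac{\zeta-\xi}{\sqrt{\langle\zeta,\xi\rangle}}=\frac{W(\omega')(1,\omega')-W(\omega)(1,\omega)}{\sqrt{W(\omega')W(\omega)}\;|\omega'-\omega|}.
$$

Since $W$ is positive and $C^1$, these vectors form a bounded set, and each point of its closure is a normalized chord or a tangent vector to $M$.

**Choose $a$ in this closure to maximize $\langle b,a\rangle$.** Like every normalized chord, it satisfies $\langle a,a\rangle=-2$. Let $*$ be its reflection. We show that $*$ is a symmetry of $W$. It then fixes $b$, which forces the maximum to be zero.

**Step 1: $W(\xi^*)\le W(\xi)$ for $\xi\in\mathcal C_+$.**

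Put $s=\sqrt{W(\xi^*)/W(\xi)}$. Since $\langle\xi^*,\xi\rangle=\langle a,\xi\rangle^2>0$, the points $W(\xi^*)\xi^*$ and $W(\xi)\xi$ of $M$ are distinct. Their normalized chord is

$$
\frac{s\xi^*-s^{-1}\xi}{\langle a,\xi\rangle},\qquad\text{while}\qquad a=\frac{\xi^*-\xi}{\langle a,\xi\rangle}.
$$

Maximality gives $(s-1)\langle b,\xi^*\rangle+(1-s^{-1})\langle b,\xi\rangle\le0$. Hence $s\le1$.

**Step 2: $W(\xi^*)=W(\xi)$ for all $\xi\in\mathcal C$.**

Suppose not. For $\xi\in\mathcal C_+$, (10)–(12) and Step 1 give

$$
A(\xi)-A(\xi^*)=\frac1\sigma\oint_+\big(\langle\xi,\eta\rangle^{-\mu/2}-\langle\xi^*,\eta\rangle^{-\mu/2}\big)\big(W(\eta)^\varrho-W(\eta^*)^\varrho\big)\ge0.
$$

So the continuous function $Q(\eta)-Q(\eta^*)$ is nonnegative on $\mathcal C_+$. It is positive wherever $W(\eta)>W(\eta^*)$, and hence not identically zero. Again by (10) and (12),

$$
\log\frac{W(\xi)}{W(\xi^*)}=\oint_+\log\frac{\langle\xi^*,\eta\rangle}{\langle\xi,\eta\rangle}\,\big(Q(\eta)-Q(\eta^*)\big).
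$$

By (11) and $\log t\ge1-1/t$, the logarithm in the integrand is at least $\langle a,\xi\rangle\langle a,\eta\rangle/\langle\xi^*,\eta\rangle$. The denominator is bounded above for $\xi\in M$ and $\eta=(1,\omega)$. Hence there is $c>0$ such that

$$
-\log W(\xi^*)\ge c\,\langle a,\xi\rangle\qquad\text{for all }\xi\in M\cap\mathcal C_+.\tag{13}
$$

This contradicts both possible forms of $a$.

- Suppose $a=(\zeta-\xi)/\sqrt{\langle\zeta,\xi\rangle}$ with $\xi,\zeta\in M$. Then $\langle a,\xi\rangle=\sqrt{\langle\zeta,\xi\rangle}>0$ and $\xi^*=\zeta$. The left side of (13) is zero and the right side is positive.

- Suppose $a$ is tangent to $M$. Take a $C^1$ curve $\gamma$ in $M$ with $\gamma'(0)=-a$. Differentiating $\langle\gamma,\gamma\rangle=0$ gives $\langle a,\gamma(0)\rangle=0$. Hence
$$
\langle a,\gamma(t)\rangle=2t+o(t),\qquad\gamma(t)^*=\gamma(0)+ta+o(t)=\gamma(-t)+o(t).
$$
Since $W$ is locally Lipschitz on $\mathcal C$, we get $W(\gamma(t)^*)=1+o(t)$. So (13) fails at $\xi=\gamma(t)$ for small $t>0$.

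**Step 3: conclusion.**

By Step 2 and the invariance of $\oint$,

$$
b^*=\oint\eta^*\,W(\eta^*)^{n+1}=b,
$$

that is, $\langle b,a\rangle=0$. By maximality, $\langle b,\zeta-\xi\rangle\le0$ for all $\xi,\zeta\in M$. Thus $\langle b,\cdot\rangle$ is constant on $M$. ∎

## 5. Proof of part (b)

By Proposition 5,

$$
e^{-u(x)}=\frac{1+|x|^2}{2W(\Pi(x))}
$$

is a linear combination of $1,x_1,\dots,x_n,|x|^2$. It is positive and tends to infinity as $|x|\to\infty$. Completing the square gives $u=U_{\bar x,d}+\beta$ for some $\bar x\in\mathbb R^n$, $d>0$ and $\beta\in\mathbb R$.

Formula (8) with $W\equiv1$ shows that $I_\mu[J^\varrho]$ is a constant multiple of $J^{\mu/2}$. Since $J^\varrho$ is an HLS extremal and $\int J^n=\sigma$, the constant is $\mathcal H(n,\mu)\,\sigma^{\varrho/n-\mu/(2n)}=\kappa$. By translation and dilation,

$$
I_\mu[e^{\varrho U_{\bar x,d}}]=\kappa\,e^{\mu U_{\bar x,d}/2}.
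$$

Therefore $V=\kappa e^{2\varrho\beta}\sigma$, and Lemma 4 gives $\beta=-(\log\kappa)/(2n-\mu)$. Finally,

$$
I_\mu[e^{\varrho u}]=\kappa e^{\varrho\beta}e^{\mu U_{\bar x,d}/2}=\kappa^{1/2}e^{\mu U_{\bar x,d}/2}=\kappa^{n/(2n-\mu)}e^{\mu u/2}.\qquad∎
$$
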